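\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sen}{\mathbb{S}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Pac}{\mathcal{P}_{2,\mathrm{ac}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\tr}{\mathbf{t}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{An Elementary Proof of the\\ Wasserstein-Cram\'er-Rao Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

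\begin{document}
\maketitle

\begin{abstract}
The Wasserstein-Cram\'er-Rao inequality bounds the sensitivity of an unbiased estimator, that is, the expected squared norm of its gradient in the data, from below in terms of the Wasserstein information.
Garc\'ia Trillos, Jaffe, and Sen proved it for locally Lipschitz estimators by means of the continuity equation, a tensorization argument, and the superposition principle.
We prove their theorem in full using only Rademacher's theorem, dominated convergence, the Cauchy-Schwarz inequality, and the mean value theorem.
The proof takes about a page and does not need their hypothesis on the variance.
As a complement, we give an exact formula for the gap in the inequality whenever the sensitivity is locally bounded, and we show that the inequality can fail without this condition, even for a bounded smooth estimator in a location family.
\end{abstract}

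\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\{P_\theta:\theta\in\Theta\}$ be a family of probability measures on $\R^d$ indexed by an open set $\Theta\subseteq\R^p$, and let $X_1,\ldots,X_n$ be drawn independently from one of them.
We consider an estimand $\chi:\Theta\to\R^k$ and an estimator $T_n$ whose mean under $P_\theta$ is $\chi(\theta)$ for every $\theta$.
In this section we take $p=k=1$; later sections allow any $p$ and $k$.
The response of $T_n$ to small additive noise in the data is measured by its \textit{sensitivity}
\[
  \Sen_\theta(T_n):=\E_\theta\Big[\sum_{i=1}^n\|\nabla_{x_i}T_n(X_1,\ldots,X_n)\|^2\Big].
\]
The theory of this quantity developed by Garc\'ia Trillos, Jaffe, and Sen \cite{GJS} is organized around the \textit{Wasserstein-Cram\'er-Rao lower bound} \cite[Theorem~4.8]{GJS},
\begin{equation}\label{eqn:intro}
  \Sen_\theta(T_n)\ge\frac{(\chi'(\theta))^2}{nJ(\theta)}.
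\end{equation}
Here $J(\theta)=\E_\theta[\|\Phi_\theta(X_1)\|^2]$, and $\Phi_\theta(x)$ is the velocity with which optimal transport moves the point $x$ as $\theta$ varies.

Formally, \eqref{eqn:intro} is the Cauchy-Schwarz inequality applied to
\begin{equation}\label{eqn:formal}
  \chi'(\theta)=\E_\theta\Big[\sum_{i=1}^n(\nabla_{x_i}T_n)^\top\Phi_\theta(X_i)\Big].
\end{equation}
The difficulty is that $T_n$ is only assumed to be locally Lipschitz, so it may have corners and its gradient may grow arbitrarily fast.
In \cite{GJS} this is overcome by showing that $T_n$ is an admissible test function for a partial differential equation (PDE) on $\R^{dn}$.
The purpose of this paper is to give a proof in which no PDE appears.

\subsection{Illustrative Examples}

Two examples indicate which hypotheses a proof should use.
In both, $n=d=1$ and the observation is
\begin{equation}\label{eqn:model}
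  X_1=\theta+4N+8^{-N}U,\qquad |\theta|<1/2,
\end{equation}
where $U$ is uniform on $[-1,1]$, and $N$ is independent of $U$ and equals $j\ge1$ with probability $2^{-j}$.
This is a location family with a density and finite variance.
Its optimal transport maps are translations, so $\Phi_\theta\equiv1$ and $J\equiv1$.

\begin{example}[infinite variance]\label{ex:variance}
Let $T_1$ be a smooth function equal to $x-4j+2^{j/2}$ on $[4j-1,4j+1]$ for each $j\ge1$.
Then $T_1(X_1)=\theta+8^{-N}U+2^{N/2}$ has mean $\theta$ plus a constant and sensitivity $1$, so it attains \eqref{eqn:intro}.
However, its variance is infinite, whereas \cite[Theorem~4.8]{GJS} requires a locally bounded variance.
\end{example}

\begin{example}[failure of the bound]\label{ex:failure}
There is a bounded smooth estimator $T_1$ whose mean $\chi$ is continuously differentiable, with $\chi'(0)=1$ and $\Sen_0(T_1)=0$; see Appendix~\ref{app:examples}.
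Thus \eqref{eqn:intro} and \eqref{eqn:formal} both fail at $\theta=0$.
The only hypothesis of \cite[Theorem~4.8]{GJS} that is violated is the continuity of $\theta\mapsto\Sen_\theta(T_1)$.
\end{example}

These examples suggest a proof that ignores the variance and uses the sensitivity along a whole segment of parameters.
The mean value theorem does exactly this.

\subsection{Summary of Results}

Our main result is a new proof of \eqref{eqn:intro}, in its matrix form and under a subset of the original hypotheses (Theorem~\ref{thm:WCR}).
It has three steps.
\begin{itemize}
  \item[(i)] Clipping $T_n$ between a tall, nearly flat cone and its reflection gives a globally Lipschitz function. This adds at most $\eps^2$ to the sensitivity, for all $\theta$ at once (Lemma~\ref{lem:clip}).
  \item[(ii)] For a globally Lipschitz function, \eqref{eqn:formal} holds at every $\theta$ by dominated convergence (Lemma~\ref{lem:derivative}).
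  \item[(iii)] The mean value theorem turns (ii) into a bound on increments of the mean, and this bound survives when the clipping is removed (Proposition~\ref{prop:increment}).
\end{itemize}
Table~\ref{tab:comparison} shows what these steps replace.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{0.2\textwidth}|p{0.42\textwidth}|p{0.27\textwidth}|}
\hline
task & proof in \cite{GJS} & present proof\\
\hline
differentiate a mean & derive the continuity equation for smooth test functions (Lemma~C.2) & dominated convergence\\
\hline
pass to $n$ samples & tensorize the equation by Nachbin's density theorem (Lemma~C.1) & transport each sample\\
\hline
allow corners & superposition principle, Rademacher's theorem, and a chain rule along almost every trajectory (Proposition~B.4) & Rademacher's theorem\\
\hline
allow growth & multiply by a cutoff, using the variance (Proposition~B.4) & clip, using only integrability\\
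\hline
\end{tabular}
\caption{The ingredients of the two proofs. In the present proof, the first three rows together make up Lemma~\ref{lem:derivative}.}
\label{tab:comparison}
\end{table}

A second result, which the proof of Theorem~\ref{thm:WCR} does not use, shows that the method also identifies the cases of equality.
If $J$ is continuous and the sensitivity is merely locally bounded, then \eqref{eqn:formal} holds at every $\theta$, and the gap in \eqref{eqn:intro} is an explicit mean square (Theorem~\ref{thm:gap}).
We do not revisit the asymptotic results of \cite[Section~6]{GJS}.

\subsection{Related Literature}

The inequality \eqref{eqn:intro} was introduced by Li and Zhao \cite{LZ} and studied further by Amari and Matsuda \cite{AM} and by Nishimori and Matsuda \cite{NM}.
Their derivations are short because they take for granted the differentiation under the integral and the integration by parts that lead to \eqref{eqn:formal}; Example~\ref{ex:failure} shows that this identity needs justification.
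The formulation for locally Lipschitz estimators and the differentiability condition on the model are due to \cite{GJS}.
Our use of Cauchy-Schwarz, and the choice of direction that gives the matrix inequality, are taken from these works.

The closest later work is that of Jaffe, Yang, Garc\'ia Trillos, and Sen \cite{JYGS}, who bound convex combinations of variance and sensitivity.
Their regularity condition is that the model solves a transport-source equation in the weak sense, and they give a theorem on admissible test functions that simplifies and generalizes \cite[Proposition~B.4]{GJS}.
To reach \cite[Theorem~4.8]{GJS} by that route, one must still derive the weak equation from differentiability of the model, as in \cite[Lemma~C.2]{GJS}, and then extend it from smooth test functions of one sample to estimators based on $n$ samples.
Our Lemma~\ref{lem:derivative} has a shorter proof than \cite[Lemma~C.2]{GJS} and already covers Lipschitz functions of $n$ samples, so that only the clipping remains to be done.
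This comparison rests on the account of their method in \cite[Section~1.1]{JYGS}, and we claim no priority over that paper for truncating the estimator or for dispensing with the variance.

The individual tools are classical.
Lemma~\ref{lem:derivative} is the pathwise derivative, or infinitesimal perturbation analysis, argument of stochastic simulation \cite{Glasserman,BG}, applied to the optimal coupling.
Namkoong \cite{Namkoong} also points out the connection between that literature and derivatives along transports.
For smooth functions, a similar coupling estimate appears in the proof of \cite[Theorem~8.3.1]{AGS}.
Truncation by maxima and minima is a standard device in the theory of Sobolev spaces.
In the theory of variance, Lenstra \cite{Lenstra} bounds the largest variance over a neighborhood under almost no regularity, and Ibragimov and Has'minskii \cite[Section~I.7]{IH} justify differentiation under the integral by a locally bounded second moment.
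Proposition~\ref{prop:increment} and Theorem~\ref{thm:gap} are counterparts of these results for the sensitivity.

\subsection*{Organization}

Section~\ref{sec:background} fixes the background, and Section~\ref{sec:sensitivity} describes the clipping.
The lower bound is the subject of Section~\ref{sec:bound}, and its cases of equality are the subject of Section~\ref{sec:exact}.
Appendix~\ref{app:examples} completes Example~\ref{ex:failure}.
The entire proof of the lower bound is in Appendices~\ref{app:sensitivity} and~\ref{app:bound}.

\subsection*{Notation}

We put $m:=dn$, regard the sample $\bX:=(X_1,\ldots,X_n)$ as a vector in $\R^m$, and abbreviate $\int f\,\dd P_\theta^{\otimes n}$ to $\E_\theta[f]$.
The Jacobian of a map $F:\R^a\to\R^b$ is the $b\times a$ matrix $DF$, its block for the argument $x_i$ is $D_{x_i}F$, and gradients are column vectors.
For symmetric matrices, $A\succeq B$ means that $A-B$ is positive semidefinite.
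Calling an estimator unbiased includes the requirement that it be integrable under every $P_\theta^{\otimes n}$.

\section{Geometric Background}\label{sec:background}

Let $\Pac(\R^d)$ be the set of probability measures on $\R^d$ with a Lebesgue density and a finite second moment.
For $\mu,\nu\in\Pac(\R^d)$, the squared Wasserstein distance $W_2^2(\mu,\nu)$ is the least value of $\E[\|X-Y\|^2]$ over all couplings of $X\sim\mu$ and $Y\sim\nu$.
It is attained by $Y=\tr_{\mu\to\nu}(X)$, where $\tr_{\mu\to\nu}$ is the optimal transport map.
These maps enter the statement of the lower bound, but its proof uses only the fact that $\tr_{\mu\to\nu}(X)$ has law $\nu$.

We also recall Rademacher's theorem \cite[Section~3.1]{EG}: a locally Lipschitz function on $\R^m$ is differentiable Lebesgue almost everywhere.
Throughout, $\Theta\subseteq\R^p$ is open and $\Pcal=\{P_\theta:\theta\in\Theta\}\subseteq\Pac(\R^d)$.
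Hence $\bX$ has a density, and each locally Lipschitz function is almost surely differentiable at $\bX$, under every $\theta$.

\section{Sensitivity of Estimators}\label{sec:sensitivity}

The last observation gives meaning to the following notions from \cite[Section~3]{GJS}.

\begin{definition}
The \textit{sensitivity} of a locally Lipschitz $f:\R^m\to\R$ is $\Sen_\theta(f):=\E_\theta[\|\nabla f\|^2]\in[0,\infty]$.
If $T_n:\R^m\to\R^k$ is locally Lipschitz and its components have finite sensitivity, its \textit{cosensitivity matrix} is $\Sen_\theta(T_n):=\E_\theta[DT_n(DT_n)^\top]$.
\end{definition}

The two are related by $\Sen_\theta(\lambda^\top T_n)=\lambda^\top\Sen_\theta(T_n)\lambda$ for $\lambda\in\R^k$, so we may concentrate on scalar functions.
For $\eps>0$, define a cone $w_\eps$ of height $1/\eps$ and slope $\eps$, and the \textit{clipped function} $f_\eps$, by
\begin{equation}\label{eqn:clip}
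  w_\eps(x):=\max\{\eps^{-1}-\eps\|x\|,\,0\},\qquad f_\eps:=\max\{-w_\eps,\,\min\{f,w_\eps\}\}.
\end{equation}
The next lemma, proved in Appendix~\ref{app:sensitivity}, lists what we need about this operation.

\begin{lemma}\label{lem:clip}
Let $f:\R^m\to\R$ be locally Lipschitz. Then:
\begin{itemize}
  \item[(i)] $|f_\eps|\le|f|$, and on any given ball $f_\eps=f$ for all small enough $\eps$;
  \item[(ii)] $f_\eps$ is globally Lipschitz, and $\Sen_\theta(f_\eps)\le\Sen_\theta(f)+\eps^2$ for all $\theta\in\Theta$.
\end{itemize}
\end{lemma}

\begin{remark}[clipping vs.\ multiplying by a cutoff]
The gradient of a product $\zeta f$ contains the term $f\nabla\zeta$, whose control is the reason for the variance hypothesis in \cite{GJS}.
Clipping produces no such term.
\end{remark}

\section{Wasserstein-Cram\'er-Rao Lower Bound for Sensitivity}\label{sec:bound}

We work with the regularity condition of \cite[Definitions~4.1 and~4.5]{GJS}.

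\begin{definition}\label{def:DWS}
The model $\Pcal$ is \textit{differentiable in the Wasserstein sense (DWS)} if each $\theta\in\Theta$ has a \textit{transport linearization} $\Phi_\theta:\R^d\to\R^{d\times p}$, meaning that for every $h\in\R^p$,
\begin{equation}\label{eqn:DWS}
  \int_{\R^d}\|\tr_{P_\theta\to P_{\theta+th}}(x)-x-t\Phi_\theta(x)h\|^2\,\dd P_\theta(x)=o(t^2)\qquad\text{as }t\to0.
\end{equation}
Its \textit{Wasserstein information matrix} is then $J(\theta):=\E_\theta[(\Phi_\theta(X_1))^\top\Phi_\theta(X_1)]$.
\end{definition}

Since $P_\theta$ and $P_{\theta+th}$ have finite second moments, \eqref{eqn:DWS} forces $\Phi_\theta h\in L^2(P_\theta)$, so $J(\theta)$ is finite.
Given $\theta$ and $h$, we write $\bV$ for the velocity of the whole sample:
\begin{equation}\label{eqn:V}
  \bV:=(\Phi_\theta(X_1)h,\ldots,\Phi_\theta(X_n)h)\in\R^m,\qquad\text{so that}\qquad\E_\theta[\|\bV\|^2]=n\,h^\top J(\theta)h.
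\end{equation}
The three results of this section are proved in Appendix~\ref{app:bound}.
The first establishes \eqref{eqn:formal} for globally Lipschitz functions.

\begin{lemma}\label{lem:derivative}
If $\Pcal$ is DWS and $g:\R^m\to\R$ is globally Lipschitz, then for all $\theta\in\Theta$ and $h\in\R^p$,
\[
  \frac{\dd}{\dd t}\Big|_{t=0}\E_{\theta+th}[g]=\E_\theta[(\nabla g(\bX))^\top\bV].
\]
\end{lemma}

By Example~\ref{ex:failure}, this formula does not extend to all locally Lipschitz functions.
The bound on increments that it implies does extend.

\begin{proposition}\label{prop:increment}
Let $\Pcal$ be DWS, and let $f:\R^m\to\R$ be locally Lipschitz and integrable under every $P_\theta^{\otimes n}$.
Fix $\theta\in\Theta$, $h\in\R^p$, $t>0$, and $a,b\in[0,\infty)$ such that, for all $0\le s\le t$,
\[
  \theta+sh\in\Theta,\qquad\Sen_{\theta+sh}(f)\le a,\qquad h^\top J(\theta+sh)h\le b.
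\]
Then $|\E_{\theta+th}[f]-\E_\theta[f]|\le t\sqrt{nab}$.
\end{proposition}

Letting $t$ tend to zero yields the main result.

\begin{theorem}[Wasserstein-Cram\'er-Rao lower bound]\label{thm:WCR}
Let $\Pcal\subseteq\Pac(\R^d)$ be DWS, let $\chi:\Theta\to\R^k$ be differentiable, and let $T_n:(\R^d)^n\to\R^k$ be locally Lipschitz and unbiased for $\chi$.
Assume that:
\begin{itemize}
  \item[(i)] $J$ is continuous on $\Theta$ and takes invertible values, and
  \item[(ii)] $\theta\mapsto\Sen_\theta(T_n)\in\R^{k\times k}$ is continuous on $\Theta$.
\end{itemize}
Then, for every $\theta\in\Theta$,
\begin{equation}\label{eqn:WCR}
  \Sen_\theta(T_n)\succeq\frac1nD\chi(\theta)(J(\theta))^{-1}(D\chi(\theta))^\top.
\end{equation}
\end{theorem}

\begin{remark}[comparison of hypotheses]
The statement of \cite[Theorem~4.8]{GJS} has the same conclusion and two further hypotheses: that $D\chi$ is continuous, and that the covariance matrix of $T_n$ is locally bounded in $\theta$.
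Theorem~\ref{thm:WCR} therefore contains it, and also covers Example~\ref{ex:variance}.
\end{remark}

\section{Exact Sensitivity-Efficiency}\label{sec:exact}

The proof of Theorem~\ref{thm:WCR} never establishes \eqref{eqn:formal} for $T_n$ itself, and that identity is what identifies the estimators attaining the bound.
It can be recovered from Proposition~\ref{prop:increment} with the help of one standard fact about optimal maps, and under a weaker form of hypothesis (ii).
The proof is in Appendix~\ref{app:exact}.

\begin{theorem}\label{thm:gap}
In the setting of Theorem~\ref{thm:WCR}, replace (ii) by the assumption that $\theta\mapsto\Sen_\theta(T_n)$ is locally bounded.
Then, for every $\theta\in\Theta$,
\begin{equation}\label{eqn:identity}
  D\chi(\theta)=\sum_{i=1}^n\E_\theta[D_{x_i}T_n(\bX)\,\Phi_\theta(X_i)].
\end{equation}
Moreover, with $R_i:=D_{x_i}T_n(\bX)-n^{-1}D\chi(\theta)(J(\theta))^{-1}(\Phi_\theta(X_i))^\top$,
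\begin{equation}\label{eqn:gap}
  \Sen_\theta(T_n)-\frac1nD\chi(\theta)(J(\theta))^{-1}(D\chi(\theta))^\top=\sum_{i=1}^n\E_\theta[R_iR_i^\top].
\end{equation}
In particular \eqref{eqn:WCR} holds, with equality at $\theta$ if and only if $R_1=\cdots=R_n=0$ almost surely under $\theta$.
\end{theorem}

\begin{remark}[transport families]
Let $n=1$ and $p=k$, and suppose that $D\chi(\theta)$ is invertible and that equality holds in \eqref{eqn:WCR}.
Then $\Lambda(\theta):=\Sen_\theta(T_1)$ is invertible, and $R_1=0$ rearranges to
\[
  \Phi_\theta=(DT_1)^\top(\Lambda(\theta))^{-1}D\chi(\theta)\qquad P_\theta\text{-almost everywhere}.
\]
This is the transport family relation derived in the proof of \cite[Theorem~5.6(ii)]{GJS}.
See \cite[Theorem~1]{NM} for the scalar equality condition in smooth models.
\end{remark}

\section{Conclusion}

The DWS condition supplies a coupling of the samples at nearby parameters, and this coupling can be used directly, without first being translated into a PDE.
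Corners of the estimator then cause no trouble, because the sample almost surely avoids them.
The real obstacle is the behavior of the gradient at infinity.
It is controlled by the sensitivity at neighboring parameters, and the variance plays no role.

\begin{thebibliography}{99}
\small

\bibitem{AM} S.~Amari and T.~Matsuda.
Information geometry of Wasserstein statistics on shapes and affine deformations.
arXiv:2307.12508, 2023.

\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
\textit{Gradient Flows in Metric Spaces and in the Space of Probability Measures}.
Second edition, Birkh\"auser, 2008.

\bibitem{BG} M.~Broadie and P.~Glasserman.
Estimating security price derivatives using simulation.
\textit{Management Science} 42 (1996), 269--285.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy.
\textit{Measure Theory and Fine Properties of Functions}.
CRC Press, 1992.

\bibitem{GJS} N.~Garc\'ia Trillos, A.~Q.~Jaffe, and B.~Sen.
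Wasserstein-Cram\'er-Rao theory of unbiased estimation.
arXiv:2511.07414, 2025.
(Numbering follows the version with proofs in Appendix~C; its Proposition~B.4 is cited in \cite{JYGS} as Proposition~2.2.)

\bibitem{Glasserman} P.~Glasserman.
\textit{Gradient Estimation via Perturbation Analysis}.
Kluwer, 1991.

\bibitem{IH} I.~A.~Ibragimov and R.~Z.~Has'minskii.
\textit{Statistical Estimation: Asymptotic Theory}.
Springer, 1981.

\bibitem{JYGS} A.~Q.~Jaffe, C.~Yang, N.~Garc\'ia Trillos, and B.~Sen.
Optimal tradeoffs between variance and sensitivity, via Hellinger-Kantorovich geometry.
arXiv:2610.35858, 2026.

\bibitem{Lenstra} A.~J.~Lenstra.
Cram\'er-Rao revisited.
\textit{Bernoulli} 11 (2005), 263--282.

\bibitem{LZ} W.~Li and J.~Zhao.
Wasserstein information matrix.
arXiv:1910.11248, 2019.

\bibitem{Namkoong} H.~Namkoong.
Local sensitivity under transport restrictions.
arXiv:2606.04276, 2026.

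\bibitem{NM} H.~Nishimori and T.~Matsuda.
On the attainment of the Wasserstein--Cramer--Rao lower bound.
arXiv:2506.12732, 2025.

\end{thebibliography}

\appendix

\section{Examples}\label{app:examples}

Here we construct the estimator announced in Example~\ref{ex:failure}.

\begin{example}[failure of the bound, continued]
Choose a smooth $\beta:\R\to[0,1]$ equal to $1$ on $[-1/2,1/2]$ and to $0$ outside $(-1,1)$, and put
\[
  \psi_j(y):=y\big(\beta(2^{j-1}y)-\beta(2^jy)\big),\qquad T_1(x):=\sum_{j\ge1}2^j\psi_j(x-4j).
\]
The function $\psi_j$ vanishes unless $2^{-j-1}<|y|<2^{1-j}$.
So the summands of $T_1$ are supported in the disjoint intervals $[4j-1,4j+1]$, and $T_1$ is smooth with $|T_1|\le2$.
By telescoping, $\sum_j\psi_j(y)=y$ for $|y|\le1/2$.
Since $\psi_j(y)=2^{1-j}\psi_1(2^{j-1}y)$, there is a constant $C$ with $|\psi_j'|\le C$ and $|\psi_j''|\le C2^j$ for all $j$.

In the model \eqref{eqn:model} we have $T_1(X_1)=2^N\psi_N(\theta+8^{-N}U)$, and therefore
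\[
  \chi(\theta)=\sum_{j\ge1}\E[\psi_j(\theta+8^{-j}U)]=\theta+\sum_{j\ge1}e_j(\theta),\qquad e_j(\theta):=\E[\psi_j(\theta+8^{-j}U)-\psi_j(\theta)].
\]
The bounds $|e_j|\le C8^{-j}$ and $|e_j'|\le C4^{-j}$ show that $\chi$ is continuously differentiable and may be differentiated term by term.
Because $8^{-j}<2^{-j-1}$, each $e_j$ vanishes near $0$, and so $\chi'(0)=1$.
For the same reason $T_1'(X_1)=2^N\psi_N'(8^{-N}U)=0$ when $\theta=0$, and so $\Sen_0(T_1)=0$.
\end{example}

\section{Proofs of Results}\label{app:proofs}

\subsection{Proofs from Section~\ref{sec:sensitivity}}\label{app:sensitivity}

\begin{proof}[Proof of Lemma~\ref{lem:clip}]
The value $f_\eps(x)$ is the point of $[-w_\eps(x),w_\eps(x)]$ nearest to $f(x)$.
This gives (i), since on a ball $f$ is bounded while $w_\eps\to\infty$ uniformly as $\eps\to0$.

For (ii), note that $w_\eps$ is $\eps$-Lipschitz, and that a maximum or minimum changes by no more than the largest change in its arguments. Thus
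\[
  |f_\eps(y)-f_\eps(x)|\le\max\{|f(y)-f(x)|,\ \eps\|y-x\|\}.
\]
So $f_\eps$ is locally Lipschitz, and hence globally Lipschitz because its support is compact.
Dividing by $\|y-x\|$ and taking the upper limit as $y\to x$ gives $\|\nabla f_\eps\|\le\max\{\|\nabla f\|,\eps\}$ wherever both gradients exist.
Now square and take expectations.
\end{proof}

\subsection{Proofs from Section~\ref{sec:bound}}\label{app:bound}

\begin{proof}[Proof of Lemma~\ref{lem:derivative}]
Let $\bX\sim P_\theta^{\otimes n}$, and let $\bY_t$ be obtained by applying $\tr_{P_\theta\to P_{\theta+th}}$ to each $X_i$.
Then $\bY_t\sim P_{\theta+th}^{\otimes n}$, and summing \eqref{eqn:DWS} over the samples gives $\E_\theta[\|\bY_t-\bX-t\bV\|^2]=o(t^2)$.
Since $g$ is Lipschitz, say with constant $L$, it follows that
\[
  \frac{\E_{\theta+th}[g]-\E_\theta[g]}{t}=\E_\theta\Big[\frac{g(\bY_t)-g(\bX)}{t}\Big]=\E_\theta\Big[\frac{g(\bX+t\bV)-g(\bX)}{t}\Big]+o(1).
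\]
The last quotient is at most $L\|\bV\|$ in absolute value, and by Rademacher's theorem it tends almost surely to $(\nabla g(\bX))^\top\bV$ as $t\to0$.
Dominated convergence gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:increment}]
Apply Lemma~\ref{lem:derivative} to $f_\eps$ at each parameter $\theta+sh$.
It shows that $s\mapsto\E_{\theta+sh}[f_\eps]$ is differentiable at every point of $[0,t]$.
By Cauchy-Schwarz, \eqref{eqn:V}, and Lemma~\ref{lem:clip}(ii), the square of its derivative is at most $n(a+\eps^2)b$.
The mean value theorem therefore gives
\[
  |\E_{\theta+th}[f_\eps]-\E_\theta[f_\eps]|\le t\sqrt{n(a+\eps^2)b}.
\]
Let $\eps\to0$, using Lemma~\ref{lem:clip}(i) and dominated convergence on the left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WCR}]
Fix $\theta\in\Theta$ and $\lambda\in\R^k$, and set
\[
  f:=\lambda^\top T_n,\qquad h:=(J(\theta))^{-1}(D\chi(\theta))^\top\lambda,\qquad q:=\lambda^\top D\chi(\theta)h=h^\top J(\theta)h\ge0.
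\]
Take any $a>\Sen_\theta(f)$ and $b>q$.
By (i), (ii), and the openness of $\Theta$, Proposition~\ref{prop:increment} applies for all small $t>0$ and gives
\[
  |\lambda^\top\chi(\theta+th)-\lambda^\top\chi(\theta)|\le t\sqrt{nab}.
\]
Dividing by $t$ and letting $t\to0$ yields $q^2\le nab$.
As $a$ and $b$ were arbitrary, $q^2\le n\,\Sen_\theta(f)\,q$, and hence $q\le n\,\Sen_\theta(f)$.
That is,
\[
  \lambda^\top D\chi(\theta)(J(\theta))^{-1}(D\chi(\theta))^\top\lambda\le n\,\lambda^\top\Sen_\theta(T_n)\lambda
\]
for every $\lambda$, which is \eqref{eqn:WCR}.
\end{proof}

\subsection{Proofs from Section~\ref{sec:exact}}\label{app:exact}

In this subsection only, we use the fact that optimal displacements are tangent vectors \cite[Theorem~8.5.1]{AGS}: if $\mu,\nu\in\Pac(\R^m)$, then $\tr_{\mu\to\nu}-\mathrm{id}$ belongs to the closure of $\{\nabla\varphi:\varphi\in C_c^\infty(\R^m)\}$ in $L^2(\mu;\R^m)$.

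\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Fix $\theta$, $h$, and a component $f$ of $T_n$, and write
\[
  Q_t(g):=\frac{\E_{\theta+th}[g]-\E_\theta[g]}{t},\qquad\ell(g):=\E_\theta[(\nabla g(\bX))^\top\bV].
\]
To prove \eqref{eqn:identity}, it is enough to show that $Q_t(f)\to\ell(f)$ as $t\downarrow0$.

The map $\bX\mapsto\bY_t$ in the proof of Lemma~\ref{lem:derivative} is optimal: it costs $nW_2^2(P_\theta,P_{\theta+th})$, and any coupling of the product measures costs at least $W_2^2(P_\theta,P_{\theta+th})$ in each of the $n$ samples.
Also, $\bV$ is the $L^2$ limit of $(\bY_t-\bX)/t$.
So, given $\delta>0$, the fact above provides $\varphi\in C_c^\infty(\R^m)$ with $\E_\theta[\|\nabla\varphi(\bX)-\bV\|^2]\le\delta^2$.

Choose $C$ with $\Sen_{\theta+sh}(f)\le C$ for all small $s\ge0$.
By Lemma~\ref{lem:clip}, there is $\eps\le1$ such that $r:=f-f_\eps$ vanishes on an open ball containing the support of $\varphi$, and $\Sen_{\theta+sh}(r)\le K:=4C+2$ for the same $s$.
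The gradients of $\varphi$ and $r$ have disjoint supports, so
\[
  \Sen_{\theta+sh}(\varphi\pm\delta r)\le\Sen_{\theta+sh}(\varphi)+\delta^2K.
\]
The right side is continuous in $s$, by Lemma~\ref{lem:derivative} applied to the Lipschitz function $\|\nabla\varphi\|^2$.
Hence Proposition~\ref{prop:increment}, the continuity of $J$, and the inequality $2\sqrt{nab}\le a+nb$ give
\[
  \limsup_{t\downarrow0}\,2Q_t(\varphi\pm\delta r)\le\Sen_\theta(\varphi)+\delta^2K+\E_\theta[\|\bV\|^2].
\]
Subtract $2Q_t(\varphi)$, which tends to $2\ell(\varphi)$ by Lemma~\ref{lem:derivative}, and use both signs to get
\[
  2\delta\limsup_{t\downarrow0}|Q_t(r)|\le\E_\theta[\|\nabla\varphi(\bX)-\bV\|^2]+\delta^2K\le\delta^2(1+K).
\]
The disjointness of supports also gives $|\ell(r)|=|\E_\theta[(\nabla r(\bX))^\top(\bV-\nabla\varphi(\bX))]|\le\delta\sqrt K$.
Finally, $Q_t(f_\eps)\to\ell(f_\eps)$ by Lemma~\ref{lem:derivative}.
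Since $f=f_\eps+r$, we conclude that
\[
  \limsup_{t\downarrow0}|Q_t(f)-\ell(f)|\le\delta\Big(\frac{1+K}{2}+\sqrt K\Big).
\]
The constant $K$ does not depend on $\delta$, so \eqref{eqn:identity} follows.

For \eqref{eqn:gap}, put $A:=n^{-1}D\chi(\theta)(J(\theta))^{-1}$.
Expanding the products and using \eqref{eqn:identity},
\[
  \sum_{i=1}^n\E_\theta[R_iR_i^\top]=\Sen_\theta(T_n)-D\chi(\theta)A^\top-A(D\chi(\theta))^\top+nAJ(\theta)A^\top.
\]
Each of the last three matrices equals $n^{-1}D\chi(\theta)(J(\theta))^{-1}(D\chi(\theta))^\top$, which proves \eqref{eqn:gap}.
Its right side is positive semidefinite, and taking the trace shows that it vanishes exactly when every $R_i$ is zero almost surely.
\end{proof}

\end{document}
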